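# A Short Proof that One-Shot Red-Blue Pebbling is Inapproximable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papp and Wattenhofer showed that, under the unique games conjecture, one-shot red-blue pebbling has no $\delta$-approximation for any $\delta<2$. Böhnlein, Papp and Yzelman later excluded every finite factor, assuming only $\mathrm{P}\neq\mathrm{NP}$. We give a short proof of both results by a direct reduction from the decision version of Max-Cut. The DAG consists of source nodes and disjoint chains, and has indegree 2 from the outset. The lower bound inspects a single moment of the pebbling, and it already separates cost $0$ from cost $n^{1-\varepsilon}$.

**Keywords:** red-blue pebble game; hardness of approximation

## 1 Introduction

A computation that does not fit into fast memory has to move some of its values to slow memory and fetch them again later. The red-blue pebble game measures how much of this traffic is unavoidable. The computation is given as a directed acyclic graph (DAG), and the *inputs* of a node are its in-neighbors. A red pebble marks a value held in fast memory, and a blue pebble marks a value held in slow memory. There are four kinds of steps:

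1. **Load:** turn a blue pebble red.
2. **Store:** turn a red pebble blue.
3. **Compute:** put a red pebble on a node all of whose inputs are red. For a source, this condition always holds.
4. **Delete:** take a pebble off the DAG.

A *pebbling* starts from the empty DAG, never has more than $R$ red pebbles on it, and ends with a pebble on every sink. Its *cost* is the number of loads and stores. We work in the ONESHOT model, where no node may be computed twice. The Pebbling problem asks for a cheapest pebbling, given the DAG and $R$. We write $\mathrm{opt}(R)$ for its cost, $n$ for the number of nodes, and $\Delta$ for the largest indegree.

The main hardness theorem of Papp and Wattenhofer [12, Theorem 3] says that this problem has no $\delta$-approximation for $\delta<2$ if the unique games conjecture holds. It is now known that no finite factor is achievable unless $\mathrm{P}=\mathrm{NP}$ [2]. Our contribution is a simpler proof of these results. The only outside fact that it uses is the NP-completeness of Max-Cut.

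Section 3 contains two elementary observations, one on pebblings and one on orderings of a graph. Section 4 combines them to show that it is NP-hard to tell $\mathrm{opt}(R)=0$ from $\mathrm{opt}(R)\ge n^{1-\varepsilon}$, even for $\Delta=2$. This completes the proof. Appendix A covers the further variants considered in [12], namely a single source, small $R$, and other starting and finishing states. It also shows that the hardness persists when the optimum is positive.

## 2 Related Work

The game is due to Hong and Kung [7]. With recomputation allowed, it is PSPACE-complete, as shown by Demaine and Liu [4]. For the ONESHOT model, Carpenter et al. [3] give a bicriteria algorithm that loses polylogarithmic factors in both the cost and the number of red pebbles.

The proof in [12] transfers the hardness of approximating Vertex Cover, which Khot and Regev [8] derived from the unique games conjecture. It uses two levels of mutually dependent input groups, an asymptotic accounting of the cost, and a separate transformation to reduce the indegree. A recent preprint [10] announces the Vertex Cover bound without the conjecture, but this route still starts from a deep inapproximability theorem.

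The closest work is that of Böhnlein, Papp and Yzelman [2]. They prove that it is NP-hard to decide whether cost $0$ is possible, and observe that this excludes every finite factor. Further steps then give an additive gap of $n^{1-\varepsilon}$. Their DAG is built from towers of levels, with edges between towers that control the order in which the levels are pebbled; see also [11]. We follow their plan of separating zero from positive cost. Our DAG, however, has only one kind of gadget and no precedence constraints between gadgets, and the gap comes from the same count as the NP-hardness.

Pebbling at cost $0$ is closely related to register sufficiency, which Sethi [13] proved NP-complete under a rule that lets pebbles slide. Its connection to graph layout problems is well known [1]. For instance, Lamprou et al. [9] give a short reduction from Vertex Separation to peak memory scheduling, in a model where tasks need not produce output. That argument takes the hardness of the layout problem as given and does not consider transfers. We assume no hardness result on layouts or pebbling.

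Our ingredients have earlier origins. Padding a Max-Cut instance with isolated nodes and passing to the complement is the classical way to prove linear arrangement problems hard [5, 6], and Lemma 2 is a version of that argument. Input groups that overlap according to a graph come from the Hamiltonian Path reduction of [12]. Our chain is the constant-indegree gadget of [12], cut down to two layers. What we add is the observation that these pieces suffice for the whole theorem.

## 3 Basic observations

**Live nodes.** Every node has a path to a sink, so a ONESHOT pebbling computes every node exactly once. Call a node *live* at a given moment if it has been computed and one of its out-neighbors has not.

**Lemma 1.** *If $L$ nodes are live at the same moment, then the pebbling performs at least $L-R$ loads on these nodes.*

*Proof.* At least $L-R$ of them are not red at that moment. Each must be red later, when its remaining out-neighbor is computed. It cannot be computed again, so it must be loaded. ∎

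**Cuts and orderings.** In the Max-Cut problem, we are given a simple graph on $q$ nodes and an integer $K$. The question is whether the nodes can be split into two sets $A$ and $B$ with at least $K$ edges between them. This problem is NP-complete [5], and we may assume $1\le K\le q^2$.

Add $3q+1$ isolated nodes, which does not change the maximum cut. Call the resulting graph $G$, and let $N=4q+1$ be its number of nodes. Given an ordering of the nodes of $G$, let $p(c)$ be the number of **non-adjacent** pairs that have one node strictly before $c$ and the other strictly after $c$. Put $P=4q^2-K$.

**Lemma 2.** *If $G$ has a cut with at least $K$ edges, then some ordering has $p(c)\le P$ for all $c$. Otherwise, the middle node $c$ of every ordering has $p(c)\ge P+1$.*

*Proof.* Let $(A,B)$ be a cut of the original graph with at least $K$ edges. List $A$ first, then the added nodes, then $B$. Suppose that $c$ has $\ell$ nodes before it and $r$ nodes after it, so $\ell+r=4q$. If $\ell,r\ge q$, then all of $A$ is before $c$ and all of $B$ is after $c$, which gives $p(c)\le \ell r-K\le P$. If $\ell<q$ or $r<q$, then $p(c)\le \ell r\le 3q^2\le P$.

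Now suppose that no such cut exists. The middle node $c$ of an ordering has $2q$ nodes on either side. At most $K-1$ of the $4q^2$ pairs across $c$ are edges, so $p(c)\ge P+1$. ∎

## 4 $\delta$-inapproximability for every $\delta$

We now turn the nodes of $G$ into chains that share source nodes. The order in which a pebbling works through the chains will be an ordering of $G$, and $p(c)$ will measure the data that must be kept while the chain of $c$ is processed.

**Theorem 3.** *Fix $0<\varepsilon<1$. In the ONESHOT model, it is NP-hard to distinguish $\mathrm{opt}(R)=0$ from $\mathrm{opt}(R)\ge n^{1-\varepsilon}$, even on DAGs with $\Delta=2$.*

*Proof.* Take $G$, $N$ and $P$ from Section 3, and let $W$ be a positive integer to be chosen at the end.

For each ordered pair $(a,b)$ of distinct nodes of $G$, create a *block* $S_{a,b}$ of $W$ source nodes. If $a$ and $b$ are non-adjacent, identify $S_{a,b}$ with $S_{b,a}$. Apart from this, the blocks are disjoint. The *group* of $a$ is $S_a=\bigcup_{b\neq a}S_{a,b}$, and it has $d=(N-1)W$ nodes.

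For each $a$, add a *chain* $u_1\to u_2\to\dots\to u_{2d}$ of new nodes that reads $S_a$ twice. That is, list $S_a$ as $s_1,\dots,s_d$, and make $s_j$ an input of both $u_j$ and $u_{d+j}$ (Figure 1). We call $u_d$ the *midpoint* of the chain.

```
s1     s2     s3     s1     s2     s3
|      |      |      |      |      |
v      v      v      v      v      v
u1 --> u2 --> u3 --> u4 --> u5 --> u6
           midpoint
```

*Figure 1: A group and its chain for $d=3$. Each source is drawn twice.*

This is the entire DAG. It has $\Delta=2$ and $n\le 3N^2W$, and its sinks are the ends of the $N$ chains. We set
$$R=d+PW+N+1 .$$

**If $G$ has a cut with at least $K$ edges, then $\mathrm{opt}(R)=0$.** Process the nodes of $G$ in the ordering given by Lemma 2. For the current node $c$, first compute the sources in $S_c$ that have not been computed yet. Then compute the chain of $c$, deleting the pebble of each chain node once its successor is computed. Finally, delete the pebbles of those sources that belong to no later group.

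While $c$ is processed, red pebbles lie only on

- the $d$ nodes of $S_c$,
- the $p(c)\le P$ blocks shared by an earlier and a later group,
- at most $N-1$ finished sinks, and
- at most two nodes of the chain of $c$.

These are at most $R$ nodes, and we never load or store.

**If $G$ has no such cut, then $\mathrm{opt}(R)\ge W-N-1$.** Take any pebbling, and order the nodes of $G$ by the times at which the midpoints of their chains are computed. Let $c$ be the middle node of this ordering, and consider the moment just after the midpoint of its chain is computed.

If $a$ is $c$ or precedes $c$, then the first half of the chain of $a$ is finished, so all of $S_a$ has been computed. If $b$ is $c$ or follows $c$, then the second half of the chain of $b$ has not begun, so every node of $S_b$ has an uncomputed out-neighbor. Hence all of $S_c$ is live, and so is each of the $p(c)$ blocks shared by an earlier and a later group. These sets are pairwise disjoint, and $p(c)\ge P+1$ by Lemma 2. By Lemma 1, the number of loads is at least
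$$d+(P+1)W-R=W-N-1. \tag{1}$$

It remains to choose $W=N^t$ with $t=\lceil 4/\varepsilon\rceil$. The reduction then takes polynomial time. Since $N\ge5$, we have $n\le N^{t+3}$ and
$$W-N-1\ \ge\ N^{t-1}\ \ge\ n^{1-4/(t+3)}\ \ge\ n^{1-\varepsilon}. \qquad ∎$$

**Corollary 4.** *Unless $\mathrm{P}=\mathrm{NP}$, the Pebbling problem in the ONESHOT model has no polynomial-time $\delta$-approximation for any $\delta\ge 1$, even if $\Delta=2$.*

*Proof.* Such an algorithm returns a pebbling of cost $0$ exactly when $\mathrm{opt}(R)=0$, so it distinguishes the two cases of Theorem 3. ∎

The case $\delta<2$ gives the theorem of [12]. There, as usual, the unique games conjecture is understood together with $\mathrm{P}\ne\mathrm{NP}$, and Corollary 4 needs only the latter assumption. Like that theorem, our argument is specific to the ONESHOT model, since Lemma 1 fails when nodes can be recomputed.

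## A Restricted DAGs and other starting or finishing states

Papp and Wattenhofer also extend their theorem to DAGs with one source, to small values of $R$, and to two alternative conventions. In the first convention, sources start with a blue pebble and cannot be computed. In the second, sinks must end with a blue pebble. We obtain all of these extensions at once, with a positive optimum, by the standard device of placing copies of a DAG in series (see, e.g., [11]).

**Theorem 5.** *Fix $0<\varepsilon<1$. In the ONESHOT model, it is NP-hard to distinguish $1\le\mathrm{opt}(R')\le2$ from $\mathrm{opt}(R')\ge n^{1-\varepsilon}$, even when $\Delta=2$, the DAG has a single source, and the number of red pebbles satisfies $R'\le n^{\varepsilon}$. The same holds under either or both of the alternative conventions.*

*Proof.* Use the construction of Section 4 with $W=N+3$, and set $R'=R+1$. Take $T$ copies $D_1,\dots,D_T$ of the DAG and a new node $z_0$. For each $i=1,\dots,T$, do the following:

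- Make $z_{i-1}$ an input of every source of $D_i$.
- Add a path of $N$ new nodes whose $j$-th node has the $j$-th sink of $D_i$ as an input. Call the last node of this path $z_i$.

If neither alternative convention is in force, also add $R'$ new sinks, each with $z_T$ as its only input. In all cases, $\Delta=2$ and $z_0$ is the only source.

The optimum is at least 1. Each alternative convention forces a transfer by itself. Otherwise, consider the moment when the last new sink is computed. Then $z_T$ and all $R'$ new sinks carry pebbles, so one of these pebbles is blue.

Suppose that $G$ has a cut with at least $K$ edges. Pebble each $D_i$ in turn as in Section 4, keeping the extra red pebble on $z_{i-1}$. Then compute the path to $z_i$, which needs at most $N+3\le R'$ red pebbles, and delete all pebbles except the one on $z_i$. Under the alternative conventions, the only transfers are a load of $z_0$, a store of $z_T$, or both. Otherwise, a single store makes room for the last new sink. Thus $\mathrm{opt}(R')\le 2$.

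Suppose that $G$ has no such cut. The argument leading to (1) applies to each copy separately, with $R'$ in place of $R$. It gives at least $W-N-2=1$ load on the nodes of each $D_i$, so $\mathrm{opt}(R')\ge T$.

Finally, let $m$ be the larger of $R'$ and the number of nodes obtained for $T=1$. Then $m$ is polynomial in $N$, and $T\le n\le mT$. Choose $T=m^{\lceil1/\varepsilon\rceil}$. This gives $R'\le m\le n^\varepsilon$ and $T\ge n/m\ge n^{1-\varepsilon}$. ∎
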